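\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.7em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Lio}{\mathscr L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}

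\title[Mahler's Problem: Sharp Rates]
{Mahler's Problem on Liouville Numbers: Sharp Rates of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Mahler, Marques proved that a nonrational
real-analytic function $f$ sends some Liouville number $\xi$ to a number of
irrationality exponent at most $100$. We obtain the exponent $2$ together
with an explicit rate of rational approximation to $\xi$, and we find the
exact limiting rate for two classes of functions. If the analytic
continuation of $f$ is multivalued, one can prescribe
$|\xi-p/q|<e^{-\Phi(q)}$ infinitely often for any increasing $\Phi(q)=o(q^2)$.
If $f$ solves a linear differential equation over $\Q(x)$ whose solutions
are entire, one can take any $\Phi(q)=e^{o(q^2)}$. Both statements become
false when $o(q^2)$ is replaced by $cq^2$, for any $c>0$. The main tool is a
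two-height counting estimate valid for exponentially large target
denominators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{irrationality exponent} $\mu(y)$ of a real number $y$ is the
supremum of those $\tau$ for which $0<|y-a/b|<b^{-\tau}$ has infinitely many
solutions $(a,b)\in\Z\times\Z_{>0}$. It is at least $2$ when $y$ is
irrational. The numbers with $\mu(y)=\infty$ form the set $\Lio$ of
\emph{Liouville numbers}.

Maillet \cite{Maillet} showed that $\Lio$ is stable under nonconstant
rational functions over $\Q$, and Mahler \cite{Mahler} asked whether it can
be stable under a transcendental entire function. Marques
\cite[Theorem~1.1]{MarquesI} recently proved that it cannot. Let $f$ be
real-analytic on an open interval $U$, and \emph{nonrational}, that is, not
the restriction of an element of $\R(x)$. His theorem provides, in every open
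subinterval, a Cantor set of Liouville numbers $\xi$ with
$\mu(f(\xi))\leq100$. Rational functions are treated in \cite{MarquesII}.

In that construction, each order of approximation to $\xi$ is fixed before
the corresponding denominator is chosen, so no rate of approximation
results. We ask how well approximable $\xi$ can be when $f(\xi)$ is required
to have the least possible exponent.

A \emph{rate} is a nondecreasing function $\Phi:\Z_{>0}\to(0,\infty)$ with
$\Phi(q)/\log q\to\infty$. Let $\Lio(\Phi)\subseteq\Lio$ be the set of $\xi$
such that
\[
0<\left|\xi-\frac pq\right|<e^{-\Phi(q)}
\]
for infinitely many reduced fractions $p/q$. We call $\Phi$
\emph{admissible for $f$} if every nonempty open subinterval of $U$ contains
a Cantor set of points $\xi$ with
\[
\xi\in\Lio(\Phi)\qquad\text{and}\qquad\mu(f(\xi))=2.
\]

To measure the distance from $f$ to the rational functions, fix a
nondegenerate compact interval $I\subset U$ and put
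\[
\cE_d(f):=\min_{A,B}\ \max_{x\in I}|A(x)+B(x)f(x)|.
\]
The minimum is over pairs of real polynomials of degree at most $d$ whose
largest coefficient has modulus $1$. It is positive when $f$ is nonrational.
Let $\theta_f(D)$ be the least $\theta\geq1$ such that
$\cE_d(f)\geq e^{-\theta(d+1)}$ for $0\leq d\leq D$. The choice of $I$
affects $\theta_f$ only by a bounded factor (Lemma~\ref{lem:theta}).

Our main result applies to every nonrational function.

\begin{theorem}\label{thm:main}
Let $f:U\to\R$ be real-analytic and nonrational. Let $\Phi$ be a rate, and
put $L(q):=\log(q^2/\Phi(q))$. Suppose that, along some sequence of integers
$q\to\infty$,
\begin{equation}\label{eq:criterion}
L(q)\to\infty
\qquad\text{and}\qquad
\theta_f\left(\frac{100\,\Phi(q)}{L(q)}\right)
=o\left(\frac{L(q)}{\log L(q)}\right).
\end{equation}
Then $\Phi$ is admissible for $f$.
\end{theorem}

Condition \eqref{eq:criterion} always holds when $\Phi(q)/\log q$ grows
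slowly enough. Thus Theorem~\ref{thm:main} contains Marques's bound on the
exponent, with $2$ in place of $100$. Some dependence on $f$ is unavoidable,
since no rate is admissible for all transcendental entire functions
(Remark~\ref{rem:lacunary}).

Call $f$ \emph{multivalued} if analytic continuation along two paths in $\C$
yields different germs at the same point. Examples are $\log x$, $\arctan x$,
$x^\alpha$ with $\alpha\in\R\setminus\Z$, and all nonrational algebraic
functions. For this class $\theta_f$ is bounded, and Theorem~\ref{thm:main}
gives the exact threshold.

\begin{theorem}\label{thm:multi}
\leavevmode
\begin{enumerate}
\item A rate with $\liminf\Phi(q)/q^2=0$ is admissible for every multivalued
real-analytic function.
\item There is a multivalued real-analytic function on $(1,2)$ that maps
$\Lio(\Phi)\cap(1,2)$ into $\Lio$ for every rate with
$\liminf\Phi(q)/q^2>0$.
\end{enumerate}
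\end{theorem}

For classical entire functions such as $e^x$, $\sin x$ and the Airy
functions, we obtain rates that are larger by one exponential. Here too we
find the exact threshold for the class.

\begin{theorem}\label{thm:ode}
Let $f:U\to\R$ be a nonrational real-analytic solution of
\begin{equation}\label{eq:ode}
y^{(\nu)}+u_1y^{(\nu-1)}+\dots+u_\nu y=0,
\qquad u_1,\ldots,u_\nu\in\Q(x).
\end{equation}
\begin{enumerate}
\item Every rate with $\log\Phi(q)\leq q^{o(1)}$ is admissible for $f$.
\item If all solutions of \eqref{eq:ode} are entire, then every rate with
$\liminf q^{-2}\log\Phi(q)=0$ is admissible for $f$.
\item The condition in \textup{(ii)} is optimal. There is $\alpha\in\R$ such
that the solution $e^x+\alpha$ of $y''=y'$ maps $\Lio(\Phi)$ into $\Lio$ for
every rate with $\liminf q^{-2}\log\Phi(q)>0$.
\end{enumerate}
\end{theorem}

No arithmetic assumption is made on the initial values of $f$. For $e^x$
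itself, every rate is admissible (Remark~\ref{rem:exp}).

If $\xi$ is only required to lie in $\Lio$, the same counting estimate gives
an explicit replacement for the lower bound $b^{-100}$ of \cite{MarquesI}.

\begin{theorem}\label{thm:error}
Let $f:U\to\R$ be real-analytic and nonrational, and let
$\omega(b)\to\infty$. For every nonempty open subinterval of $U$ there are an
integer $b_0$ and a Cantor set of Liouville numbers $\xi$ in that subinterval
such that
\[
\left|f(\xi)-\frac ab\right|>
\frac1{b^2}\exp\Bigl(-\omega(b)\sqrt{\log b\,\log\log b}\Bigr)
\qquad(a\in\Z,\ b\geq b_0).
\]
\end{theorem}

We do not claim that this error term, the range in
Theorem~\ref{thm:ode}(i), or the factor $\log L(q)$ in \eqref{eq:criterion}
is optimal.

Earlier work on subclasses of $\Lio$ concentrated on constructing functions
that preserve them. Marques and Moreira \cite{MM} found transcendental entire
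functions whose value at $p/q$ is rational with denominator below $q^{8q^2}$.
Such functions map $\Lio(\Phi)$ into $\Lio$ once
$\Phi(q)/(q^2\log q)\to\infty$. Marques and Schleischitz \cite{MS} obtained
preservation of large parametrized subclasses. They also constructed Liouville
numbers whose nonintegral rational powers lie outside $\Lio$.

\medskip
\noindent\textit{The chaining mechanism.}
As in \cite{MarquesI}, we count fractions $r$ of denominator at most $Q$ for
which $f(r)$ has an unusually good approximation $y$. We also take from that
paper the use of a determinant to place nearby pairs $(r,y)$ on a curve
$A(x)+B(x)y=0$. Here the degree of the curve may be almost as large as $Q^2$,
so compactness arguments in fixed degree do not apply.

We instead use cells defined by an interval and a congruence modulo a power
of $2$. Doubling both the length and the modulus leaves the determinant
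estimate intact. If there are many exceptional fractions, one rational
function therefore persists along a chain of overlapping cells, from a very
short interval to a long one. A cross-ratio identity between the two ends of
the chain bounds its degree. The function then approximates $f$ better than
$\theta_f$ allows.

The determinant method is due to Bombieri and Pila \cite{BP}, and its
$p$-adic form to Heath-Brown \cite{HB}. The gain from all small primes comes
from Gallagher's larger sieve \cite{Gallagher} and Salberger's global method
\cite{Salberger}. The link between rapid rational approximation and
single-valuedness is Gonchar's \cite{Gonchar}. For Theorem~\ref{thm:ode} we
apply the Siegel--Shidlovskii method \cite{Shidlovskii} at many points at
once, as in the Schneider--Lang theorem. The use of high symmetric powers to
reach the exponent $2$ follows Chudnovsky \cite{Chudnovsky} and Steinmetz
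\cite{Steinmetz}; see also \cite{FR}.

\section{Rational counting preliminaries}

\noindent\textbf{Notation and conventions.}
Until Section~\ref{sec:sharp}, $f$ is real-analytic and nonrational. Inside
the given subinterval of $U$, fix a compact interval $I_*$ with
$0<|I_*|\leq1$ on which $f'$ has no zero. We take it so short that $f$ is
holomorphic near
\[
\Omega_*:=\{z\in\C:\operatorname{dist}(z,I_*)\leq3|I_*|\}.
\]
When $f$ solves \eqref{eq:ode}, we also require that no $u_i$ have a pole in
$\Omega_*$. Fix $M\geq1$ with $|f|\leq M$ on $\Omega_*$. Implied constants,
and the positive constants $c,C$, may depend on $f$ and $I_*$ and may change
between occurrences. The degree of a rational function is the larger of the
degrees of its coprime numerator and denominator.

Let $\cF_Q$ be the set of reduced fractions $p/q\in I_*$ with
$1\leq q\leq Q$. An interval $J\subseteq I_*$ contains at most $Q^2|J|+1$ of
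them. If $J$ is fixed and nondegenerate, it contains
$(3/\pi^2+o(1))|J|Q^2$ of them as $Q\to\infty$.

For reduced fractions $r=p/q$ and $r'=p'/q'$, put $[r,r']:=pq'-p'q$. Let
$m\geq1$ be a power of $2$. We call $r$ and $r'$ \emph{congruent modulo $m$}
if $m$ divides $[r,r']$. This means that they define the same point of
$\mathbb P^1(\Z/m\Z)$, so there are at most $2m$ classes. Distinct congruent
points of $\cF_Q$ are at least $m/Q^2$ apart.

\begin{lemma}[Vandermonde divisibility]\label{lem:div}
There are odd integers $D_n\geq(n/C)^{n^2/2}$, with $C$ absolute, such that
$m^{n(n-1)/2}D_n$ divides $\prod_{i<j}[r_i,r_j]$ whenever $r_1,\ldots,r_n$
are congruent modulo $m$.
\end{lemma}

\begin{proof}
Let $\ell\leq n$ be an odd prime. The set $\mathbb P^1(\mathbb F_\ell)$ has
$\ell+1$ elements. By Cauchy--Schwarz, $\ell$ therefore divides at least
$e_\ell:=\max\{0,\lceil n^2/(2\ell+2)-n/2\rceil\}$ of the factors
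$[r_i,r_j]$. Put $D_n:=\prod_\ell\ell^{e_\ell}$. The estimates of Mertens and
Chebyshev give $\log D_n\geq\frac12n^2\log n-O(n^2)$. Finally, every factor
is divisible by $m$, which is prime to $D_n$.
\end{proof}

\section{Rational approximation and interpolation bounds}

The second assertion below is a form of Gonchar's principle \cite{Gonchar}.

\begin{lemma}\label{lem:theta}
Changing $I$ changes $\theta_f$ by a bounded factor. If $f$ is multivalued,
then $\theta_f$ is bounded.
\end{lemma}

\begin{proof}
Let $(A,B)$ attain $\cE_d(f)$ on $I$. Let $f_1$ be a fixed continuation of
$f$, holomorphic near a closed disc $D$. The continuation is realized by a
finite chain of discs, on each of which the relevant branch of $A+Bf$ is
bounded by $C^{d+1}$. The two-constants theorem, applied successively in
these discs, gives
\begin{equation}\label{eq:two-constants}
\max_D|A+Bf_1|\leq C^{d+1}\cE_d(f)^c,
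\end{equation}
with $c,C$ independent of $d$. Finitely many such discs $D$ cover any other
compact subinterval of $U$. This proves the first assertion.

If $f$ is multivalued, choose two branches $f_1,f_2$ and a disc $D$ on which
$f_1-f_2$ has no zero. Applying \eqref{eq:two-constants} to both branches and
subtracting, we bound $B$, and then $A$, by $C^{d+1}\cE_d(f)^c$ on $D$. By
Cauchy's estimates, their coefficients satisfy a bound of the same form. One
coefficient has modulus $1$, so $\cE_d(f)\geq e^{-C(d+1)}$.
\end{proof}

From now on, $\cE_d(f)$ and $\theta_f$ refer to the interval $I_*$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $R\in\R(x)$ have degree at most $d$, and let $0<\delta\leq1$. Suppose
that $|f-R|\leq\eta$ at $N\geq1$ points of $I_*$ with mutual distances at
least $\delta$. Then
\[
\cE_d(f)\leq C^{d+1}
\left(\eta\Bigl(\frac6{N\delta}\Bigr)^N+e^{-N}\right).
\]
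\end{lemma}

\begin{proof}
Write $R=-A/B$ in lowest terms, with largest coefficient of modulus $1$, and
put $G:=A+Bf$. Then $|G|\leq C^{d+1}$ on $\Omega_*$, and $|G|\leq C^{d+1}\eta$
at the given points. On $I_*$, the moduli of the Lagrange basis polynomials
for these points have sum at most
\[
\sum_{i=1}^N\frac{\delta^{1-N}}{(i-1)!\,(N-i)!}
=\frac{(2/\delta)^{N-1}}{(N-1)!}
\leq\Bigl(\frac6{N\delta}\Bigr)^N,
\]
because $N\delta\leq2$. The interpolation remainder is at most
$|I_*|^N\max_{I_*}|G^{(N)}|/N!$. By Cauchy's estimate, this is at most
$C^{d+1}3^{-N}$.
\end{proof}

\section{Determinant estimates on congruence cells}

Let $0<\lambda\leq t$. Call $r\in\cF_Q$ \emph{resonant} if there are integers
$a_r,b_r$ with
\begin{equation}\label{eq:resonant}
1\leq b_r\leq e^{t-\lambda},
\qquad
|b_rf(r)-a_r|\leq e^{-t-\lambda}.
\end{equation}
Let $\cR(Q,t,\lambda)$ be the set of resonant points. For each of them, fix
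one such pair and put $y_r:=a_r/b_r$. Then $|f(r)-y_r|\leq e^{-t-\lambda}$ and
$|y_r|\leq M+1$.

A \emph{cell} of length $\rho$ and modulus $m$ consists of the points of
$\cF_Q$ lying in one interval $[x_0,x_0+\rho)$, with $x_0\in I_*$, and in one
class modulo $m$. Its \emph{capacity} is $\rho Q^2/m$. For a set $S$ of $2n$
resonant points, put
\[
\Delta(S):=\Bigl|\det\bigl(1,r,\ldots,r^{n-1},
y_r,ry_r,\ldots,r^{n-1}y_r\bigr)_{r\in S}\Bigr|.
\]

\subsection{The arithmetic lower bound}

\begin{lemma}\label{lem:lower}
If the points of $S$ are congruent modulo $m$ and $\Delta(S)\neq0$, then
\[
\Delta(S)\prod_{r\in S}b_r\geq(m/Q^2)^{n(n-1)}(n/C)^{n^2}.
\]
\end{lemma}

\begin{proof}
Multiply the row of $r=p/q$ by $b_rq^{n-1}$. Its entries become
$b_rp^kq^{n-1-k}$ and $a_rp^kq^{n-1-k}$, for $0\leq k<n$. In the Laplace
expansion along the first $n$ columns, each term is an integer times two
products of the kind in Lemma~\ref{lem:div}. The new determinant is therefore
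a nonzero multiple of $m^{n(n-1)}D_n^2$.
\end{proof}

\subsection{One relation in each cell}

In the next two lemmas, $C_1\geq12$ is a sufficiently large constant. The
integer $n$ and the real number $K$ satisfy
\begin{equation}\label{eq:nK}
1\leq n\leq K,\qquad n\log(C_1K/n)\leq\lambda.
\end{equation}
The function $u\mapsto u\log(C_1K/u)$ increases on $(0,K]$, so
\eqref{eq:nK} remains true when $n$ is decreased.

\begin{lemma}\label{lem:relation}
Assume \eqref{eq:nK}, and let $s\geq C_1$ and $n\geq8t^2/(\lambda s)$. Let
$\Gamma$ be a cell of capacity $K$ and length $\rho\leq e^{-s}$. Then there
are $A,B\in\Q[x]$ of degree less than $n$, not both zero, such that
$A(r)+B(r)y_r=0$ for every resonant $r\in\Gamma$.
\end{lemma}

\begin{proof}
It suffices to prove that $\Delta(S)=0$ for every set $S$ of $2n$ resonant
points of $\Gamma$. Write $r=x_0+\rho z_r$, with $0\leq z_r<1$. Then
\[
\Delta(S)\prod_{r\in S}b_r
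=\rho^{n(n-1)}
\bigl|\det(b_rz_r^k,\ a_rz_r^k)_{r\in S,\ 0\leq k<n}\bigr|.
\]
Expand $f(x_0+\rho z)=\sum_jf_jz^j$. Since $s\geq C_1$, Cauchy's estimate
gives $|f_j|\leq Me^{-js/2}$. From the column $(a_rz_r^k)$ subtract the
combination of columns $\sum_{j<n-k}f_j\,(b_rz_r^{k+j})$. By
\eqref{eq:resonant}, its entries are now at most
\[
e^{-t-\lambda}+2Me^{t-\lambda-(n-k)s/2}
\leq3Me^{-t-\lambda}\exp\bigl(\max\{0,2t-(n-k)s/2\}\bigr).
\]
The entries of the other $n$ columns are at most $e^{t-\lambda}$. Since
$\sum_{j\geq1}\max\{0,2t-js/2\}\leq4t^2/s$, we obtain
\[
\Delta(S)\prod_{r\in S}b_r
\leq(2n)!\,(3M)^n\rho^{n(n-1)}e^{-2n\lambda+4t^2/s}.
\]
If $\Delta(S)\neq0$, Lemma~\ref{lem:lower} now gives
\[
1\leq(C_1K/n)^{n^2}e^{-2n\lambda+4t^2/s}\leq e^{-n\lambda/2},
\]
which is impossible.
\end{proof}

\subsection{A degree bound from two scales}

\begin{lemma}\label{lem:degree}
Assume \eqref{eq:nK}. Let $\Gamma$ and $\Gamma'$ be cells of capacity $K$,
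with moduli $1$ and $m\geq K/n$ respectively, such that the interval of
$\Gamma'$ contains that of $\Gamma$. Suppose that $R\in\Q(x)$ has degree
$d\leq n$, and that $R(r)=y_r$ for at least $6n$ resonant points of each
cell. Then $d\log m\leq16t$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$, and we use only points with $R(r)=y_r$. The cells
have lengths $\rho=K/Q^2$ and $m\rho$. Put $h:=nm/Q^2\geq\rho$. At most
$3n+1$ points of $\Gamma'$ lie within distance $h$ of the interval of
$\Gamma$. We can therefore choose $S\subseteq\Gamma$ and
$S'\subseteq\Gamma'$, of $2d$ points each, at distance at least $h$ from one
another.

Write $R=A/B$ in lowest terms. The polynomials $x^kB$ and $x^kA$, for
$0\leq k<d$, are linearly independent, because $A$ and $B$ are coprime and one
of them has degree $d$. They thus form a basis of the polynomials of degree
less than $2d$. Consequently, for every set $T$ of $2d$ of our points,
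\begin{equation}\label{eq:sylvester}
\Delta(T)=c_R\prod_{\substack{r,r'\in T\\r<r'}}(r'-r)
\prod_{r\in T}|B(r)|^{-1},
\end{equation}
where $c_R>0$ is independent of $T$. In particular, $\Delta(S)$ and
$\Delta(S')$ are nonzero, and Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:pure}
\Delta(S)\Delta(S')\geq e^{-4dt}(m/Q^4)^{d(d-1)}(d/C)^{2d^2}.
\end{equation}

Split $S=S_1\sqcup S_2$ and $S'=S'_1\sqcup S'_2$ into halves, and put
$T_i:=S_i\cup S'_i$. In the following quotient, the constant $c_R$, the values
of $B$, and the differences within each half all cancel. By
\eqref{eq:sylvester}, what remains satisfies
\begin{equation}\label{eq:cross}
\frac{\Delta(S)\Delta(S')}{\Delta(T_1)\Delta(T_2)}
\leq\Bigl(\frac{\rho\cdot m\rho}{h^2}\Bigr)^{d^2}
=\Bigl(\frac{K^2}{n^2m}\Bigr)^{d^2}.
\end{equation}

Expand $\Delta(T_i)$ along its first $d$ columns. Each term is a product of
$d$ values $y_r$ and two Vandermonde determinants of order $d$. These contain
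$d(d-1)$ differences in all, each at most $m\rho$. If the first determinant
involves $j$ points of $S_i$, then at least
$\binom j2+\binom{d-j}2\geq d^2/4-d/2$ of the differences are at most $\rho$.
Hence
\begin{equation}\label{eq:mixed}
\Delta(T_i)\leq C^d(mK/Q^2)^{d(d-1)}m^{d/2-d^2/4}.
\end{equation}
Combining \eqref{eq:pure}--\eqref{eq:mixed} and using $d\leq n$, we find
\[
m^{d^2/2}\leq e^{4dt}(C_1K/d)^{4d^2}.
\]
Therefore $d\log m\leq8t+8d\log(C_1K/d)\leq8t+8\lambda\leq16t$.
\end{proof}

\section{Uniform two-height counting on analytic graphs}

\begin{theorem}[Uniform counting]\label{thm:count}
Let $0<\lambda\leq t$, put $L:=\log(Q^2/t)$, and suppose that
$1\leq L\leq4t$. Then
\[
\#\cR(Q,t,\lambda)\leq
CQ^2L\exp\left(-c\,\frac{\lambda^2}{t^2}\cdot
\frac{L}{\theta_f(32t/L)}\right),
\]
where $c,C>0$ depend only on $f$ and $I_*$.
\end{theorem}

\begin{proof}
Let $c_1\in(0,1/16]$ be a constant, to be chosen at the end. Put
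\[
\theta:=\theta_f(32t/L),\qquad
s:=\frac{c_1L}{\theta},\qquad
X:=\frac{\lambda^2s}{t^2}.
\]
Then $X\leq s\leq L/16\leq t/4$. We shall prove that
$\#\cR(Q,t,\lambda)\ll Q^2Le^{-X/10}$. This is trivial for bounded $X$, so
assume $X\geq90C_1$. Set
\[
n:=\lceil8\lambda/X\rceil,\qquad K:=ne^{X/10}.
\]
Since $\lambda/X=t^2/(\lambda s)\geq t/s\geq4$, we have
$t/s\leq n\leq9\lambda/X\leq t$. It follows that \eqref{eq:nK} holds. Also
$n\geq8t^2/(\lambda s)$.

\smallskip
\emph{The partitions.}
Put $\rho_j:=2^jK/Q^2$, so that $\rho_0\leq e^{s-L}$. Let $j_*$ be the largest
index with $\rho_{j_*}\leq e^{-s}$, and put $m:=2^{j_*}$. Then
\[
m\geq\tfrac12e^{L-2s}\geq e^{L/2}\geq K/n,
\qquad
m\leq Q^2/n\leq Le^L.
\]
In particular, $1\leq j_*\ll L$. For $0\leq j\leq j_*$, partition $\cF_Q$ into
cells of length $\rho_j$ and modulus $2^j$, using consecutive intervals that
start at the left endpoint of $I_*$. We call these the cells of level $j$.
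All of them have capacity $K$.

For $j<j_*$, a nonempty intersection of cells of levels $j$ and $j+1$ is
determined by an interval of length $\rho_j$ and a class modulo $2^{j+1}$.
There are at most $(2/\rho_j)2^{j+2}=8Q^2/K$ such intersections. Call one
\emph{poor} if it contains fewer than $7n$ resonant points. Altogether, the
poor intersections contain at most
\[
56\,j_*nQ^2/K\ll Q^2Le^{-X/10}
\]
resonant points. It remains to show that every resonant point lies in a poor
intersection.

\smallskip
\emph{Propagation along a chain.}
Suppose that some resonant point does not, and let
$\Gamma_0,\ldots,\Gamma_{j_*}$ be the cells containing it.
Lemma~\ref{lem:relation} supplies a pair $(A_j,B_j)$ for each $\Gamma_j$. We
have $B_j\neq0$, since otherwise $A_j\neq0$ would have $7n$ zeros. The
polynomial $A_jB_{j+1}-A_{j+1}B_j$ has degree less than $2n$ and vanishes at
all resonant points of $\Gamma_j\cap\Gamma_{j+1}$. It is therefore zero.

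Thus $R:=-A_j/B_j$ is independent of $j$. Discarding the zeros of $B_j$, we
have $R(r)=y_r$ for at least $6n$ resonant points of each $\Gamma_j$. By
Lemma~\ref{lem:degree}, applied to $\Gamma_0$ and $\Gamma_{j_*}$, the degree
$d$ of $R$ satisfies
\[
d\leq16t/\log m\leq32t/L.
\]

\smallskip
\emph{Comparison with $f$.}
Put $N:=\lfloor t/(2s)\rfloor$, so that $t/(4s)\leq N\leq n$. The points of
$\Gamma_{j_*}$ are separated by $\delta:=\rho_{j_*}/K\geq e^{-s}/(2K)$. By
\eqref{eq:nK},
\[
\Bigl(\frac6{N\delta}\Bigr)^N
\leq e^{Ns}\Bigl(\frac{12K}N\Bigr)^N\leq e^{t/2+\lambda}.
\]
Lemma~\ref{lem:interp}, with $\eta=e^{-t-\lambda}$, now gives
\[
e^{-\theta(d+1)}\leq\cE_d(f)\leq2C^{d+1}e^{-N}.
\]
Since $d+1\leq36t/L$, it follows that $N\leq C'\theta t/L$, with $C'$
independent of $c_1$. On the other hand, $N\geq t/(4s)=\theta t/(4c_1L)$. This
is a contradiction once $c_1<1/(4C')$.
\end{proof}

\section{Counting for solutions of differential equations}

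Suppose now that $f$ solves \eqref{eq:ode}. We speak of the \emph{entire
case} when all solutions of that equation are entire. Put $Z:=Qt$ in the
entire case, and $Z:=Q$ otherwise.

\begin{theorem}\label{thm:count-ode}
For every $\eps\in(0,1)$ there are $\beta\in(0,1)$ and $C_\eps>0$ such that,
for $Q\geq C_\eps$ and $t\geq C_\eps\log Q$,
\[
\#\cR(Q,t,\eps t)\leq
C_\eps\bigl(1+Q^2Z^{-\beta}\bigr)\frac{\log(Qt)}{\log Z}.
\]
\end{theorem}

\begin{proof}
Put $\lambda:=\eps t$ and $\delta:=\eps/100$. In this proof, constants may
also depend on $\eps$, and $o(1)$ refers to $t\to\infty$, uniformly in $Q$.

\smallskip
\emph{Symmetric powers.}
Let $\cV$ be the real span of $1$ and the real solutions of \eqref{eq:ode} on
$I_*$. It is again the full solution space of an equation over $\Q(x)$.
Indeed, this is clear if $u_\nu=0$. Otherwise, divide \eqref{eq:ode} by
$u_\nu$ and differentiate. Let $\cV_k$ be the span of the products of $k$
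elements of $\cV$, or equivalently of the powers $y^k$ with $y\in\cV$.

The space $\cV_k$ is also a full solution space over $\Q(x)$. To see this,
use the equation of $\cV$ to write each $(y^k)^{(j)}$ as a form of degree $k$
over $\Q(x)$ in $y,y',\ldots,y^{(\dim\cV-1)}$. The first linear relation among
these forms is an equation satisfied by $\cV_k$. The preceding forms remain
independent at a general point, where the initial values of $y$ are arbitrary.
Hence the order of this equation equals $\dim\cV_k$.

Both $\cV_k$ and $f\cV_k$ lie in $\cV_{k+1}$, and $\dim\cV_k$ grows at most
polynomially. We may therefore fix $k$ such that $\dim\cV_k\geq(1-\delta)N$,
where $N:=\dim\cV_{k+1}$. Write
\[
E:=\cV_{k+1}\times\cV_{k+1}=E_0\oplus E_1,
\qquad E_0:=\{(\phi,f\phi):\phi\in\cV_k\},
\]
with any complement $E_1$. Then $\dim E_1\leq(1+\delta)N$. Fix bases of $E_0$
and $E_1$, and use the resulting maximum norm.

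Let $\cJ(x):E\to\R^{2N}$ send $(\phi,\chi)$ to
\[
\bigl(\phi(x),\ldots,\phi^{(N-1)}(x),\chi(x),\ldots,\chi^{(N-1)}(x)\bigr).
\]
Then $\cJ'=G\cJ$ for a matrix $G$ over $\Q(x)$, and $\det\cJ$ can vanish only
at poles of $G$. Choose a nonzero $\Pi\in\Z[x]$ such that $\Pi G$ has entries
in $\Z[x]$ and $\cM:=\Pi\cJ^{-1}$ is holomorphic near $\Omega_*$. In the
entire case, choose it so that $\cM$ is entire. Gr\"onwall's inequality for
$(\cJ^{-1})'=-\cJ^{-1}G$ along rays then gives
$\|\cM(x)\|\leq\exp(C(1+|x|)^\varkappa)$ for some $\varkappa\geq1$.

Put $\gamma:=1/(8\varkappa)$ in the entire case, and $\gamma:=1$ otherwise.
Set
\[
\beta:=\frac{\gamma\delta^2}4,\qquad
\rho:=\min\{1,Z^\beta Q^{-2}\},\qquad
n:=\left\lceil\frac{2t}{\gamma\delta\log Z}\right\rceil.
\]
For large $C_\eps$, we have $1/\delta\leq n\leq t$ and
$n\log(2Z^\beta)\leq2\delta t$. It suffices to show that each interval
$[x_0,x_0+\rho)$, with $x_0\in I_*$, contains $O(\log(Qt)/\log Z)$ resonant
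points. The Taylor coefficients of $z\mapsto\cM(x_0+2\rho z)$ satisfy
\begin{equation}\label{eq:taylor}
\|\cM_j\|\leq e^{C\sqrt t}Z^{-\gamma j}.
\end{equation}
This is Cauchy's estimate on the disc about $x_0$ of radius $t^{4\gamma}$ in
the entire case, and of radius $3|I_*|$ otherwise.

\smallskip
\emph{The auxiliary function.}
For $\bP\in\Z[x]^{2N}$ of degree less than $n$, put
\[
\sigma(x):=Q^{n-1}\cM(x)\bP(x),
\]
and let $\sigma_1$ be its component in $E_1$. We claim that some $\bP\neq0$
satisfies
\begin{equation}\label{eq:siegel}
\|\sigma(x)\|\leq e^{t+\lambda/2},\qquad
\|\sigma_1(x)\|\leq e^{-t+\lambda/2}
\qquad(x\in\C,\ |x-x_0|\leq2\rho).
\end{equation}
The coefficient vectors of $Q^{n-1}\bP(x_0+2\rho z)$ form a lattice in
$\R^{2Nn}$ of covolume $(2\rho Q^2)^{Nn(n-1)}\leq e^{2\delta Nnt}$. By
averaging, some cube of side $e^t$ contains at least $e^{2(1-\delta)Nnt}$
lattice points. Subtracting one of them from all, we obtain that many lattice
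points with coordinates bounded by $e^t$.

For these points, \eqref{eq:taylor} shows that the norms of the Taylor
coefficients of $\sigma(x_0+2\rho z)$ have sum at most $e^{(1+o(1))t}$. Those
of order at least $(1+\delta)n$ have sum at most
\[
e^{(1+o(1))t}Z^{-\gamma\delta n}\leq e^{(-1+o(1))t}.
\]
The coefficients of $\sigma_1$ of lower order have at most $(1+4\delta)Nn$
real coordinates. Their range is covered by at most
\[
\exp\bigl((1+4\delta)(2-\eps/3+o(1))Nnt\bigr)<e^{2(1-\delta)Nnt}
\]
boxes of side $e^{-t+\lambda/3}$. Two lattice points share a box, and their
difference satisfies \eqref{eq:siegel}.

\smallskip
\emph{Vanishing at resonant points.}
Define $\bP_0:=\Pi\bP$ and
$\bP_{j+1}:=\Pi\bP_j'-j\Pi'\bP_j-\Pi G\bP_j$. By induction,
\begin{equation}\label{eq:derivatives}
\cJ\sigma^{(j)}=Q^{n-1}\Pi^{-j}\bP_j,\qquad
\bP_j\in\Z[x]^{2N},\qquad\deg\bP_j\leq n-1+C(j+1).
\end{equation}
Let $r\in[x_0,x_0+\rho)$ be resonant, with $\Pi(r)\neq0$. Consider the linear
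form
\[
\Lambda_r(\phi,\chi):=a_r\phi(r)-b_r\chi(r).
\]
Its norm is $O(e^{t-\lambda})$ on $E$ and $O(e^{-t-\lambda})$ on $E_0$. By
\eqref{eq:siegel} and Cauchy's estimate with radius $\rho\geq Q^{-2}$,
\[
|\Lambda_r(\sigma^{(j)}(r))|\ll j!\,Q^{2j}e^{-\lambda/2}.
\]
By \eqref{eq:derivatives}, the left side is either zero or at least
$Q^{-C(j+1)}$. Hence $x\mapsto\Lambda_r(\sigma(x))$ vanishes at $r$ to order
at least $T:=\lfloor ct/\log(Qt)\rfloor$, for a small constant $c$. We may
assume that $T\geq4N$.

Let $E'\subseteq E$ be the span of $\sigma(I_*)$, and let $g\geq1$ be its
dimension. The coordinates of $\sigma$ in a basis of $E'$ are linearly
independent analytic functions. Their Wronskian $W$ is therefore not
identically zero. By \eqref{eq:derivatives}, the polynomial vector
$\bP_0\wedge\dots\wedge\bP_{g-1}$ is nonzero and is $W$ times an analytic
vector. Thus $W$ has $O(n)$ zeros in $I_*$, counted with multiplicity.

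If $\Lambda_r$ is nonzero on $E'$, we can take it as one coordinate. Then $W$
vanishes at $r$ to order at least $T-g+1\geq T/2$. Consequently, apart from
\[
O(1+n/T)=O\bigl(\log(Qt)/\log Z\bigr)
\]
exceptions, the resonant points of our interval belong to the set $S$ of those
for which $\Lambda_r$ vanishes on $E'$.

\smallskip
\emph{The remaining points.}
We show that $\#S=O(1)$. By Hurwitz's theorem and compactness of the unit
sphere, a nonzero element of $\cV_{2k+2}$ has a bounded number of zeros in
$I_*$. Suppose that $\#S$ exceeds this bound. For $(\phi,\chi)\in E'$ and
$r\in S$, we have $\chi(r)=y_r\phi(r)$. It follows that $\phi=0$ implies
$\chi=0$, and that $\phi\tilde\chi=\tilde\phi\chi$ for any two elements of
$E'$. There is thus one meromorphic function $R$ with $\chi=R\phi$ throughout
$E'$.

The vectors $\sigma^{(j)}(x)$, $j<g$, span $E'$ for general $x$. Hence some
$\bP_j$ has nonzero first coordinate. Its coordinate of index $N+1$ is $R$
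times the first, so $R\in\Q(x)$. Moreover, $\deg R$ is at most a constant
$d_0$. Indeed, in a fixed basis of the $\R(x)$-span of $\cV_{k+1}$, the
elements of $\cV_{k+1}$ have coordinates of bounded degree, and $R$ is a
quotient of two such coordinates.

Finally, $R(r)=y_r$ for all but $O(1)$ points of $S$. If there are $N'$ such
points, Lemma~\ref{lem:interp} gives
\[
\cE_{d_0}(f)\leq C^{d_0+1}\bigl(e^{-t}(6Q^2)^{N'}+e^{-N'}\bigr).
\]
This fails for a large fixed $N'$, once $C_\eps$ is large enough.
\end{proof}

\section{From counting to admissible rates}

\subsection{Construction of the Cantor set}

Let $\cN(Q,\psi,T)$ be the number of $r\in\cF_Q$ such that
$|f(r)-a/b|\leq\psi(b)$ for some integers $a,b$ with $Q^{1/2}<b\leq e^T$.

\begin{lemma}\label{lem:fusion}
Let $\psi>0$ satisfy $\sum_bb\psi(b)<\infty$, with $b^2\psi(b)$ nonincreasing
and at most $1$. Let $\Phi$ be a rate such that
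\[
\liminf_{Q\to\infty}Q^{-2}\cN(Q,\psi,\Phi(Q))=0.
\]
Then there are $\kappa>0$ and a Cantor set in $I_*\cap\Lio(\Phi)$ on which
\begin{equation}\label{eq:safe}
|f(x)-a/b|\geq\kappa\psi(b)\qquad(a\in\Z,\ b\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $\psi$. Let $0<\kappa\leq1/2$, and let
$J\subseteq I_*$ be an interval. For an integer $B\geq1$, at most
$O(B^2|J|+1)$ distinct rationals $a/b$ with $B\leq b<2B$ lie within $B^{-2}$
of $f(J)$. Since $f$ is bi-Lipschitz on $I_*$, each violates \eqref{eq:safe}
on a set of measure $O(\kappa\psi(B))$. Summing over $B,2B,4B,\ldots$ gives
\begin{equation}\label{eq:measure}
\bigl|\{x\in J:\eqref{eq:safe}\text{ fails for some }b\geq B\}\bigr|
\leq C_2\kappa\bigl(|J|+\psi(B)\bigr).
\end{equation}
Put $C_3:=1+2\max_{I_*}|f'|$, and fix $\kappa$ so small that
$C_2\kappa(1+C_3)<|I_*|$. By \eqref{eq:measure}, the compact set
$\cX\subseteq I_*$ defined by \eqref{eq:safe} has positive measure. Let $\cX'$
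be the support of Lebesgue measure restricted to $\cX$. It is a nonempty
perfect subset of $\cX$.

We claim that, for every $k$, the open set
\[
O_k:=\bigcup_{q\geq k,\ \gcd(p,q)=1}
\Bigl(\frac pq,\frac pq+e^{-\Phi(q)}\Bigr)
\]
meets $\cX'$ in a dense subset. Granting this, $\cX'\cap\bigcap_kO_k$ is a
dense $G_\delta$ subset of $\cX'$ and so contains a Cantor set. This proves
the lemma.

Let $J$ be an open interval meeting $\cX'$, and put $v:=|J\cap\cX|>0$. The
number of $r\in\cF_Q$ with $|f(r)-a/b|\leq\psi(b)$ for some $a$ and some
$H<b\leq Q^{1/2}$ is
\[
\ll\sum_{H<b\leq Q^{1/2}}b\bigl(Q^2\psi(b)+1\bigr)
\ll Q^2\sum_{b>H}b\psi(b)+Q.
\]
Fix $H$ so that this number is at most $vQ^2/20$ for all large $Q$.

Let $O$ be the open set of $x\in J\cap\operatorname{int}I_*$ at which
\eqref{eq:safe} holds strictly for all $b\leq H$. It contains all but finitely
many points of $J\cap\cX$. It therefore contains a finite union $Y$ of compact
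intervals with $|Y|\geq v/2$. For large $Q$, the set $Y$ contains at least
$vQ^2/8$ points of $\cF_Q$. By hypothesis, there are thus arbitrarily large
$Q$ and points $r=p/q\in Y\cap\cF_Q$, with $q\geq k$, such that
\begin{equation}\label{eq:center}
|f(r)-a/b|>\psi(b)\qquad(a\in\Z,\ H<b\leq e^{\Phi(Q)}).
\end{equation}

Put $\eta:=e^{-\Phi(Q)}$ and $J':=(r,r+\eta)$. For large $Q$ we have
$J'\subseteq O\cap O_k$. Suppose that \eqref{eq:safe} fails at a point of $J'$
for the pair $(a,b)$. Then $b>H$. If $b\leq1/\eta$, then \eqref{eq:center}
gives $\psi(b)/2\leq\eta\max_{I_*}|f'|$. Otherwise,
$\psi(b)\leq b^{-2}\leq\eta$. In both cases $\psi(b)\leq C_3\eta$. Apply
\eqref{eq:measure} to $J'$, with $B$ the least integer such that
$\psi(B)\leq C_3\eta$. We obtain
\[
|J'\setminus\cX|\leq C_2\kappa(1+C_3)\eta<|J'|.
\]
Hence $J'$ meets $\cX'$, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:diagonal}
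Let $\Phi$ be a rate. Suppose that, for every $\eps>0$,
\[
\liminf_{Q\to\infty}Q^{-2}\cN(Q,b^{-2-\eps},\Phi(Q))=0.
\]
Then $I_*\cap\Lio(\Phi)$ contains a Cantor set on which $\mu(f(\xi))=2$.
\end{corollary}

\begin{proof}
Choose $Q_1<Q_2<\cdots$ with $\cN(Q_k,b^{-2-1/k},\Phi(Q_k))\leq Q_k^2/k$. Put
\[
h(b):=\sup_{k\geq1}\frac{\min\{\log b,\Phi(Q_k)\}}k,
\qquad
\psi(b):=\frac{e^{-h(b)}}{b^2(1+\log b)^2}.
\]
The function $h$ is nondecreasing, and $\psi(b)\leq b^{-2-1/k}$ for
$b\leq e^{\Phi(Q_k)}$. Hence Lemma~\ref{lem:fusion} applies. For every $k$ we
have $h(b)\leq\max\{\Phi(Q_k),k^{-1}\log b\}$, so $\psi(b)=b^{-2-o(1)}$. Thus
\eqref{eq:safe} makes $f(\xi)$ irrational with exponent $2$.
\end{proof}

To pass from $\cN$ to $\cR$, note that \eqref{eq:resonant} holds whenever
\begin{equation}\label{eq:window}
t-2\lambda\leq\log b\leq t-\lambda,
\qquad|f(r)-a/b|\leq b^{-2}e^{-3\lambda}.
\end{equation}
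Let $0<\eps\leq1/8$, and put $t_i:=\frac12(1+\eps)^i\log Q$ for $i\geq0$.
Given $b>Q^{1/2}$, the least $i$ with $\log b\leq(1-\eps)t_i$ also satisfies
$\log b\geq(1-2\eps)t_i\geq\frac34t_i$. Therefore
\begin{equation}\label{eq:cover}
\cN(Q,b^{-2-4\eps},\Phi(Q))
\leq\sum_{t_i\leq2\Phi(Q)}\#\cR(Q,t_i,\eps t_i).
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:multi}(i)}

Fix $\eps$, and let $Q\to\infty$ along the sequence in \eqref{eq:criterion}.
For the indices in \eqref{eq:cover}, the numbers $L_i:=\log(Q^2/t_i)$ form an
arithmetic progression of step $\log(1+\eps)$. For large $Q$ they satisfy
\[
L(Q)-\log2\leq L_i\leq4t_i,
\qquad
\frac{32t_i}{L_i}\leq\frac{100\,\Phi(Q)}{L(Q)}.
\]
Hence $\theta_f(32t_i/L_i)=o(L_i/\log L_i)$, uniformly in $i$. By
Theorem~\ref{thm:count}, the sum in \eqref{eq:cover} is eventually
\[
\ll Q^2\sum_iL_i^{-2}\ll_\eps Q^2/L(Q)=o(Q^2).
\]
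Corollary~\ref{cor:diagonal} proves Theorem~\ref{thm:main}. If $f$ is
multivalued, then $\theta_f$ is bounded by Lemma~\ref{lem:theta}. Condition
\eqref{eq:criterion} then reduces to $\liminf\Phi(q)/q^2=0$, which gives
Theorem~\ref{thm:multi}(i).\qed

\subsection{Proof of Theorem~\ref{thm:ode}(i) and (ii)}

In \eqref{eq:cover}, there are $O_\eps(1)$ terms with $t_i<C_\eps\log Q$. Each
is $o(Q^2)$ by Theorem~\ref{thm:count}, since $t_i/L_i$ is bounded. The
remaining $O_\eps(\log\Phi(Q))$ terms are covered by
Theorem~\ref{thm:count-ode}. Their sum is
\[
O_\eps\bigl(\log\Phi(Q)+Q^{2-\beta}\bigr)
\]
in the entire case, and $O_\eps\bigl(Q^{2-\beta}\log^2(Q\Phi(Q))\bigr)$
otherwise. Under the stated hypotheses, this is $o(Q^2)$ along a sequence.
Corollary~\ref{cor:diagonal} applies.\qed

\begin{remark}\label{rem:exp}
Every rate is admissible for $f(x)=e^x$. Choose $I_*$ not containing $0$.
Hermite's classical approximants $A_n,B_n\in\Z[x]$ have degree $n$ and satisfy
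\[
|B_n|\leq(Cn)^n,\qquad|A_n+B_ne^x|\leq(C/n)^n\qquad\text{on }I_*.
\]
Moreover, $A_nB_{n+1}-A_{n+1}B_n$ is a nonzero constant times $x^{2n+1}$. Let
$n$ be least with $n^n\geq e^t$, so that $n\ll t/\log t$. For
$r=p/q\in\cR(Q,t,\eps t)$, the two integers
$q^j(b_rA_j(r)+a_rB_j(r))$, $j\in\{n,n+1\}$, are not both zero. Both are at
most $(CQ)^{n+1}e^{-\eps t}$ in modulus. This forces $t\leq Q^{O_\eps(1)}$.
Only such terms contribute to \eqref{eq:cover}, and their sum is $o(Q^2)$ as
above.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:error}}

We may assume that $\omega$ is nondecreasing and at least $1$. Put
$\psi(b):=b^{-2}$ for $b\leq2$, and
\[
\psi(b):=b^{-2}\exp\bigl(-\tfrac12\omega(b)\sqrt{\log b\,\log\log b}\bigr)
\qquad(b\geq3).
\]
Fix an integer $k\geq1$, and set $\lambda:=D\sqrt{\log Q\,\log\log Q}$, where
$D$ is a large constant depending on $k$. For large $Q$, we have
$\psi(b)\leq b^{-2}e^{-3\lambda}$ whenever $b>Q^{1/2}$. By \eqref{eq:window},
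each point counted by $\cN(Q,\psi,k\log Q)$ lies in $\cR(Q,t,\lambda)$ for
some integer $t\in[\frac12\log Q,(k+1)\log Q]$. In this range
$\log Q\leq L\leq2\log Q$ and $\theta_f(32t/L)\leq\theta_f(32k+32)$.
Theorem~\ref{thm:count} therefore gives
\[
\cN(Q,\psi,k\log Q)\ll_kQ^2(\log Q)^{2-c(k)D^2}=o(Q^2),
\]
where $c(k)>0$ is independent of $D$.

Choose $0=Q_0<Q_1<\cdots$ with $\cN(Q_k,\psi,k\log Q_k)\leq Q_k^2/k$ for
$k\geq1$. Define $\Phi(q):=\max\{1,k\log q\}$ for $Q_{k-1}<q\leq Q_k$. This is
a rate, and Lemma~\ref{lem:fusion} applies. For large $b$, the quantity
$\kappa\psi(b)$ exceeds the bound in the theorem.\qed

\section{Sharpness of the two thresholds}\label{sec:sharp}

Both constructions treat the rationals one at a time. We order them so that a
fraction $p/q$ close to a Liouville number is reached after only $o(q^2)$
steps.

\subsection{An ordering of the rationals}

For a reduced fraction $r=p/q$, let $k(r)$ be the largest integer
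$k\in[2,q)$ such that $0<|r-j/k|<k^{-4}$ for some $j\in\Z$. Put $k(r):=1$ if
there is none. Define
\[
w(r):=\frac{(1+r^2)q^2}{k(r)}\geq1,
\qquad
S_k(X):=\{r\in\Q:k(r)=k,\ w(r)\leq X\}.
\]
We claim that
\begin{equation}\label{eq:layers}
\#S_k(X)\leq CX/k^2.
\end{equation}
For $i\in\Z$, the points of $S_k(X)\cap[i,i+1)$ satisfy
$q^2\leq Y:=3kX/(1+i^2)$. If $k=1$, there are at most $Y$ of them. If
$k\geq2$, they are at distance at least $1/Y$ from each other and from the
corresponding $j/k$. Each of the $O(k)$ relevant values of $j$ thus accounts
for at most $2k^{-4}Y$ points. Summing over $i$ proves \eqref{eq:layers}.

We may therefore enumerate $\Q$ as $r_1,r_2,\ldots$ with $w_n:=w(r_n)$
nondecreasing. Write $k_n:=k(r_n)$, and let $q_n$ be the denominator of $r_n$.

\begin{lemma}\label{lem:order}
With absolute implied constants,
\[
n\leq\sum_{j\leq n}\log(k_j+3)\ll w_n,
\qquad
\sum_{j<n}\log^+\frac1{|r_n-r_j|}\ll w_n\log(2k_n).
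\]
Along any subsequence of $(r_n)$ converging to a Liouville number, we have
$k_n\to\infty$ and $w_n\log(2k_n)=o(q_n^2)$.
\end{lemma}

\begin{proof}
Put $X:=w_n$. The first estimate follows from \eqref{eq:layers}. The points of
$S_k(X)\cup\{r_n\}$ are separated by $1/(kk_nX)$. Hence the $i$th nearest
point of $S_k(X)\setminus\{r_n\}$ to $r_n$ is at distance at least
$i/(2kk_nX)$. This set contributes to the second sum at most
\[
\int_0^{CX/k^2}\log^+\frac{2kk_nX}u\,du\ll\frac X{k^2}\log(2kk_n).
\]
Summation over $k$ gives the second estimate.

A Liouville number $\xi$ satisfies $0<|\xi-j/k|<k^{-4}$ for arbitrarily large
$k$. Each such inequality persists on a neighborhood of $\xi$, and
$q_n\to\infty$ as $r_n\to\xi$. Hence $k_n\to\infty$, and the last assertion
follows from the definition of $w_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}(ii)}

We use an interpolation series, in the tradition of St\"ackel and of
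\cite{MM}. Consider only the indices for which $r_n\in(1,2)$, and put
\[
P_n(z):=\prod_{j<n,\ r_j\in(1,2)}(z-r_j),
\qquad
b_n:=\bigl\lceil8^n/|P_n(r_n)|\bigr\rceil.
\]
Since $8^{-n}|P_n(r_n)|\geq1/b_n$, we can choose successively
$c_n\in[0,8^{-n}]$ such that
$\log r_n+\sum_{j\leq n}c_jP_j(r_n)\in b_n^{-1}\Z$. Define
\[
f(x):=\log x+\sum_nc_nP_n(x).
\]
As $|P_n|\leq4^n$ on $|z|\leq2$, the series is holomorphic in $|z|<2$.
Continuation around the circle $|z|=3/2$ adds $2\pi i$ to $f$. Thus $f$ is
multivalued, and in particular nonconstant. By construction,
$f(r_n)=a_n/b_n$ with $a_n\in\Z$. Lemma~\ref{lem:order} gives
$\log b_n\ll w_n\log(2k_n)$.

Suppose that $\liminf\Phi(q)/q^2>0$ and $\xi\in\Lio(\Phi)\cap(1,2)$. Along a
subsequence, we have $0<|\xi-r_n|<e^{-cq_n^2}$ for some $c>0$, and
$\log b_n=o(q_n^2)$. The zero of $f-f(\xi)$ at $\xi$ is isolated. For every
$N$, we therefore have eventually
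\[
0<|f(\xi)-a_n/b_n|\leq C_\xi e^{-cq_n^2}<b_n^{-N}.
\]
Hence $f(\xi)\in\Lio$.\qed

\subsection{Proof of Theorem~\ref{thm:ode}(iii)}

Put $b_1:=4$ and $b_{n+1}:=b_n^{k_n+3}$. For $a_n\in\Z$, the interval
\[
J_n:=\frac{a_n}{b_n}-e^{r_n}+\bigl[b_n^{-k_n},2b_n^{-k_n}\bigr]
\]
has length between $2/b_{n+1}$ and $1/b_n$. The integers $a_n$ can therefore
be chosen so that $J_{n+1}\subseteq J_n$. Let $\alpha$ be the common point of
these intervals. By Lemma~\ref{lem:order}, $\log\log b_{n+1}\ll w_n$.

Suppose that $\liminf q^{-2}\log\Phi(q)>0$ and $\xi\in\Lio(\Phi)$. Along a
subsequence, we have $|\xi-r_n|<\exp(-e^{cq_n^2})$ for some $c>0$, while
$k_n\to\infty$ and $\log\log b_{n+1}=o(q_n^2)$. Eventually
$|e^\xi-e^{r_n}|<1/b_{n+1}$, and so
\[
0<e^\xi+\alpha-a_n/b_n<3b_n^{-k_n}.
\]
Hence $e^\xi+\alpha\in\Lio$.\qed

\begin{remark}\label{rem:lacunary}
Series of the kind used in \cite{MS} show that no rate $\Phi$ is admissible
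for all transcendental entire functions. Choose powers of two $H_j\geq2$ such
that $H_{j+1}\geq H_j^{j+1}$, and such that $\Phi(q)\geq(j+1)^3\log q$
whenever $q^{j^2}>H_{j+1}$. Let $f(z):=\sum_{j\geq1}z^j/H_j$.

Suppose that $|\xi-p/q|<e^{-\Phi(q)}$ with $q$ large, and let $j$ be least
with $H_{j+1}\geq q^{j^2}$. Then $j\to\infty$ with $q$. The $j$th partial sum
of $f$ at $p/q$ has the form $a/b$, where $b:=H_jq^j\leq q^{j^2}$. Since
$e^{-\Phi(q)}\leq b^{-j}$ and $H_{j+1}\geq b^{j/2}$, we get
$|f(\xi)-a/b|\leq b^{-j/3}$. Thus $f(\Lio(\Phi))\subseteq\Lio\cup\Q$.
\end{remark}

\end{document}
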